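\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathsf M}
\newcommand{\sn}{\mathsf n}
\newcommand{\sg}{\mathsf g}
\newcommand{\sD}{\mathsf D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Exponentially Accurate Semiclassical Dynamics\\ up to the Full Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagedorn and Joye approximated the evolution of a coherent state in an analytic
potential, with exponentially small errors, for times $T'\ln(1/\hbar)$ with
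$T'<1/(6\lambda)$, where $\lambda$ is the Lyapunov exponent. We prove five
theorems that extend this to $T'<1/(2\lambda)$, in any dimension and without
hyperbolicity assumptions. The first is an error bound with explicit dependence
on time. The second deduces that along every Lyapunov regular orbit, a truncated
expansion has error at most $\exp(-\hbar^{-\sigma})$ for any
$\sigma<1-2\lambda T'$. The third obtains the same accuracy from a Galerkin
approximation along orbits that satisfy only a growth bound, and the fourth
concerns localization. The fifth is a lower bound. It shows that the time scale
and the rate are both optimal for the basis we use.
\end{abstract}

\section{Introduction}

We study the time-dependent Schr\"odinger equation
\begin{equation}\label{schr}
i\hbar\,\frac{\partial\Psi}{\partial t}\ =\ H\Psi,\qquad
H=-\frac{\hbar^2}{2}\,\Delta+V(x),\qquad x\in\R^d,
\end{equation}
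with an analytic potential and a coherent state as initial condition. Our
question is how long $\Psi$ can be approximated by wave packets that follow one
classical orbit, with errors that are exponentially small as $\hbar\to0$.

Along an orbit with Lyapunov exponent $\lambda>0$, a packet of width
$\hbar^{1/2}$ reaches macroscopic size at the Ehrenfest time
$\frac1{2\lambda}\ln(1/\hbar)$. Expansions in squeezed states are known to be
valid for one third of this time. Combescure and Robert \cite{CR} proved this
with errors that are powers of $\hbar$. Hagedorn and Joye \cite{HJ1,HJ2} obtained
exponentially small errors by optimal truncation. In \cite{HJ2} the error is
$O(e^{-\gamma/\hbar})$ on bounded time intervals. For $t\le T'\ln(1/\hbar)$ with
$T'<1/(6\lambda)$, the proof there gives $\exp(-\hbar^{-\sigma})$ with
$\sigma<1-6\lambda T'$. That paper also points to $1/(2\lambda)$ as the natural
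limit. Robert \cite{Ro} gives further analytic and Gevrey estimates for these
expansions.

Several results reach the Ehrenfest time with lower accuracy. The Egorov theorem
of Bouzouina and Robert \cite{BR} controls observables up to powers of $\hbar$,
and was applied to coherent states in \cite{DR}. Schubert, Vallejos and Toscano
\cite{SVT} describe the wave function itself by real WKB theory with a metaplectic
correction. Their remainder estimates require a non-contracting Lagrangian
manifold that stays away from caustics. The closest result is that of Taboada
\cite{Ta}, who obtains full asymptotic expansions near a compact symplectic
invariant manifold that is $r$-normally hyperbolic with $r\ge3$. He treats smooth
Hamiltonians and, near a trapped set, also times beyond the Ehrenfest time. We
address neither of these. We know of no earlier exponentially accurate
approximation of the wave packet for $T'>1/(6\lambda)$.

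\medskip
The present paper goes beyond these results in three ways.

\noindent 1.\quad We obtain exponential accuracy for all $T'<1/(2\lambda)$, and
the exponent improves from $1-6\lambda T'$ to $1-2\lambda T'$ (Theorems
\ref{T2}--\ref{T4}).

\noindent 2.\quad We need no hyperbolicity, invariant manifold, or avoidance of
caustics. Theorem \ref{T2} applies to every periodic orbit and, for confining
potentials, to almost every orbit, with that orbit's own exponent. Theorem
\ref{T3} applies to every orbit in a compact invariant set, with the maximal
expansion rate of the set.

\noindent 3.\quad We prove a matching lower bound along every regular orbit with
$\lambda>0$ (Theorem \ref{T5}).

\medskip
The expansion of \cite{HJ2} is effectively a series in
$\hbar^{1/2}e^{3\lambda t}$, because the cubic part of the phase is treated as a
perturbation. We keep the whole phase in the exponent and work in the Bargmann
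representation. Along a regular orbit, the phase and the amplitudes then exist on
a ball whose radius shrinks only subexponentially in time, and the expansion
parameter is $\hbar\,e^{o(t)}$. The factor $e^{2\lambda t}$ enters only once,
through the decay of the wave function away from the orbit.

Several ingredients are classical. The complex boundary value problem of Section
\ref{Sphase} is familiar from the physics literature on the coherent state
propagator; see \cite{Ba} and its references. Comparing the damping of a complex
phase with the imaginary part of the orbit goes back to Melin and Sj\"ostrand
\cite{MS}. We estimate amplitudes on nested domains as in \cite{Sj}, and count
terms as in \cite{HJ2}. The Galerkin approach follows \cite{HJ1,LL}. What is new
is the control of the complex WKB construction for long times by a dichotomy of
the linearized flow, and the sharp bounds that result.

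\section{Coherent States and Classical Dynamics}\label{Swp}

We use multi-index notation. On $\C^n$, $|\cdot|$ is the Hermitian norm and the
dot product is bilinear. The wave packets $\phi_j(A,B,\hbar,a,\eta,x)$ are those
of \cite{Ha,HJ2}. We expand only in the ones with $A=B=I$, and we abbreviate the
Hermite functions $\phi_j(I,I,\hbar,0,0,\cdot)$ to $\phi_j$. The projection onto
the span of the $\phi_j$ with $|j|\le n$ is $P_n$.

The Bargmann transform \cite{Bar} sends $\phi_j$ to $z^j/\sqrt{\hbar^{|j|}j!}$.
It identifies $L^2(\R^d)$ with the entire functions for which
$\|g\|^2=(\pi\hbar)^{-d}\int_{\C^d}|g(z)|^2e^{-|z|^2/\hbar}\,dz$ is finite.
Position and momentum become
\[
\hat\xi=(\hat x,\hat p),\qquad \hat x=(z+\hbar\partial_z)/\sqrt2,\qquad
\hat p=i\,(z-\hbar\partial_z)/\sqrt2 .
\]
If $f$ is holomorphic near $0$, we write $f_{[k]}$ for its homogeneous part of
degree $k$ and set $P_nf=\sum_{k\le n}f_{[k]}$. The Schwarz inequality gives
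\begin{equation}\label{point}
|g(z)|\le\|g\|\,e^{|z|^2/2\hbar},\qquad
|P_ng(z)|^2\le\|g\|^2\sum_{k\le n}\frac{(|z|^2/\hbar)^k}{k!}.
\end{equation}

\begin{lemma}\label{Lherm}
(a) If $f$ is holomorphic near the ball $|z|^2\le\hbar k$, then
\[
\|f_{[k]}\|^2\ \le\ e\,(k+1)^d\sup_{|z|^2=\hbar k}|f(z)|^2e^{-|z|^2/\hbar}.
\]
(b) The operator $\hat\xi^m$ changes degrees by at most $|m|$, and
$\|\hat\xi^mP_n\|\le(2\hbar(n+|m|))^{|m|/2}$.\\
(c) In the position representation,
$|(P_ng)(x)|^2\le2^n\hbar^{-d/2}e^{-|x|^2/3\hbar}\,\|g\|^2$.
\end{lemma}

\begin{proof}
In polar coordinates, $\|f_{[k]}\|^2$ is $\hbar^k(k+d-1)!/(d-1)!$ times the mean
of $|f_{[k]}|^2$ over the unit sphere. Different degrees are orthogonal on each
sphere, so for $k\ge1$ this mean is at most
$(\hbar k)^{-k}\sup_{|z|^2=\hbar k}|f|^2$. Also
$(k+d-1)!/(d-1)!\le(k+1)^{d-1}k!$ and $k!\le e\sqrt k\,(k/e)^k$. This proves (a),
the case $k=0$ being trivial. Part (b) follows by induction from
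$\|\hat\xi_iP_n\|\le\sqrt{2\hbar(n+1)}$. Part (c) follows from the Schwarz
inequality and Mehler's formula
$\sum_j2^{-|j|}\phi_j(x)^2=(3\pi\hbar/4)^{-d/2}e^{-|x|^2/3\hbar}$.
\end{proof}

We make the same assumption on the potential as \cite{HJ2}.

\medskip\noindent{\bf V:}\quad {\em $V$ is real and bounded below on $\R^d$. It is
analytic near a strip $S_\delta=\{|\im x_j|\le\delta\}$ and satisfies
$|V(x)|\le C_Ve^{\tau|x|^2}$ on $S_\delta$.}

\medskip
Then $H$ is essentially self-adjoint on $C_0^\infty$ and the classical flow
$\Phi_t$ is complete. Fix an orbit $(a(t),\eta(t))$, with action
$S(t)=\int_0^t(\eta^2/2-V(a))\,ds$. For long times we need slightly more.

\medskip\noindent{\bf V$'$:}\quad {\em Hypothesis V holds. In addition, either
$a(t)$ is bounded for $t\ge0$, or for every $\tau>0$ the function
$|V(x)|e^{-\tau|x|}$ is bounded on $S_\delta$.}

\medskip\noindent
The second alternative is the assumption under which \cite{HJ2} reaches
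$1/(6\lambda)$.

Our initial conditions are the analytic vectors of \cite{HJ2}:
\begin{equation}\label{init}
\Psi(0)=\sum_jc_j\,\phi_j(I,I,\hbar,a(0),\eta(0),\cdot),\qquad
\sum_j|c_j|^2=1,\qquad\sum_{|j|>J}|c_j|^2\le Ce^{-\kappa J}
\end{equation}
for all $J$, with $c_j$, $C$ and $\kappa>0$ independent of $\hbar$. This class
contains the normalized finite combinations of the
$\phi_j(A,B,\hbar,a(0),\eta(0),\cdot)$ for any admissible $A$ and $B$. Indeed,
the Bargmann transform of $\phi_j(A,B,1,0,0,\cdot)$ is a polynomial times
$e^{z\cdot\mathsf Gz/2}$, where $\mathsf G=(A-B)(A+B)^{-1}$. The relation
$A^*B+B^*A=2I$ gives $\|\mathsf G\|<1$, so Lemma \ref{Lherm}(a) gives exponential
decay of the coefficients.

We pass to the frame that moves with the orbit. Define
\begin{gather*}
(\cU_tg)(x)=e^{iS(t)/\hbar}\,e^{i\eta(t)\cdot(x-a(t))/\hbar}\,g(x-a(t)),\\
W_y(x)=V(y+x)-V(y)-\nabla V(y)\cdot x,\qquad h_t(\xi)=p^2/2+W_{a(t)}(x),
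\qquad\xi=(x,p).
\end{gather*}
Then $\cU_t\phi_j=e^{iS(t)/\hbar}\phi_j(I,I,\hbar,a(t),\eta(t),\cdot)$, and direct
computation gives
\begin{equation}\label{frame}
(i\hbar\partial_t-H)\,\cU_t=\cU_t\,(i\hbar\partial_t-\hat h_t),\qquad
\hat h_t=-\tfrac{\hbar^2}2\Delta+W_{a(t)}.
\end{equation}
Hamilton's equations for $h_t$ describe deviations from the orbit. We write them
as
\begin{equation}\label{ham}
\dot\xi=\sM(t)\,\xi+\sn(t,\xi),\qquad \sn(t,\xi)=O(|\xi|^2).
\end{equation}
The linearized flow $F(t)$ solves $\dot F=\sM F$, $F(0)=I$. It is real and
symplectic.

\medskip\noindent{\bf Definition}\quad Let $\lambda\ge0$ and
$L\ge\max\{100d,T\}$. We say that $(L,\lambda)$ \emph{controls} the orbit on
$[0,T]$ if the following hold for all $0\le s\le t\le T$.
\begin{itemize}
\item[(C1)] For $y=a(t)$, the Taylor coefficients of
$p^2/2+W_y(x)=\sum_{|m|\ge2}h_m\xi^m$ satisfy $\sum_{|m|=q}|h_m|\le L^q$ for all
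$q$, and $|W_y(x)|\le Le^{L|x|^2}$ for real $x$.
\item[(C2)] $\|F(t)F(s)^{-1}\|\le Le^{\lambda(t-s)}$.
\item[(C3)] $\|F(t)(I-\Pi)F(s)^{-1}\|\le L$ and $\|F(s)\Pi F(t)^{-1}\|\le L$, for
some projection $\Pi$ on $\R^{2d}$ that does not depend on $s$ or $t$.
\end{itemize}

Condition (C3) is an ordinary dichotomy \cite{Co}; it asks for no exponential
decay. Under V, every orbit is controlled on every bounded interval by some
$(L,0)$, with $\Pi=0$. What matters is how fast $L$ must grow with $T$.

The orbit is \emph{regular}, in the sense of Lyapunov, if $\R^{2d}$ has a basis
$v_1,\dots,v_{2d}$ whose exponents
$\lambda_i=\limsup_{t\to\infty}t^{-1}\ln|F(t)v_i|$ are finite and sum to zero.
Its \emph{Lyapunov exponent} is $\lambda=\max\lambda_i\ge0$. Equilibria and
periodic orbits are regular by Floquet theory. Since $\det F=1$, Oseledets'
theorem \cite{Os} says that almost every orbit is regular, for any compactly
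supported invariant probability measure. In particular, Lebesgue almost every
orbit is regular if $V(x)\to+\infty$ as $|x|\to\infty$. We also consider a weaker
hypothesis, with $\lambda\ge0$.

\medskip\noindent{\bf G:}\quad {\em For each $\eps>0$ there is $C_\eps$ such that
$\|F(t)F(s)^{-1}\|\le C_\eps e^{\lambda(t-s)+\eps t}$ for $0\le s\le t$.}

\medskip\noindent
Every orbit in a compact invariant set $\mathcal K$ satisfies G with
$\lambda=\lim_{t\to\infty}t^{-1}\ln\max_{\mathcal K}\|D\Phi_t\|$.

\begin{lemma}\label{Lcontrol}
Assume V$'$. Fix $T'>0$ and $\eps>0$, and set $T=T'\ln(1/\hbar)$ and
$L=\hbar^{-\eps}$. For small $\hbar$, the bounds in (C1) hold at every real $y$
within distance $1$ of $a([0,T])$, and G implies (C2). If the orbit is regular
with exponent $\lambda$, then G and (C3) hold, and $\|F(T)\|\ge e^{\lambda T}/L$.
\end{lemma}

\begin{proof}
Energy conservation gives $|a(t)|\le C(1+t)$. In either case of V$'$, we
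therefore have $|V(y+x)|\le\hbar^{-o(1)}e^{\tau'|x|^2}$ for $x\in S_\delta$, with
$\tau'$ fixed. Cauchy's estimates then give (C1). That G implies (C2) is clear.

For a regular orbit, define $\Lambda v_i=\lambda_iv_i$ and
$F_0(t)=F(t)e^{-t\Lambda}$. Then $\|F_0(t)\|\le e^{o(t)}$ and $\det F_0(t)=1$, so
$\|F_0(t)^{-1}\|\le\|F_0(t)\|^{2d-1}\le e^{o(t)}$. Let $\Pi$ be the spectral
projection of $\Lambda$ for its nonnegative eigenvalues. The identity
$F(t)XF(s)^{-1}=F_0(t)\,e^{(t-s)\Lambda}X\,F_0(s)^{-1}$ holds for all $s,t\ge0$
and $X=I,\ \Pi,\ I-\Pi$. It yields G and (C3). Finally,
$e^{\lambda T}\le\|e^{T\Lambda}\|\le\|F_0(T)^{-1}\|\,\|F(T)\|$.
\end{proof}

\section{The Main Results}

Throughout, $\Psi(t)=e^{-itH/\hbar}\Psi(0)$ is the exact solution. All our
approximations have the form
\begin{equation}\label{form}
\psi_N(x,t,\hbar)\ =\ e^{iS(t)/\hbar}\sum_{|j|\le N}c_j(t,\hbar)\,
\phi_j(I,I,\hbar,a(t),\eta(t),x).
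\end{equation}
We begin with an estimate in which the dependence on time is explicit. The powers
of $L$ have not been optimized.

\begin{theorem}\label{T1}
Assume V, and suppose $(L,\lambda)$ controls the orbit on $[0,T]$. Let $N\ge4$ be
even, with $\hbar N\le L^{-55}$. Let $1\le J\le N$, and let
$\Psi(0)=\sum_{|j|\le J}c_j\,\cU_0\phi_j$ have norm at most $1$. Then the
approximation (\ref{form}) with the coefficients (\ref{coef}) satisfies
\[
\|\Psi(t)-\psi_N(t)\|\ \le\ e^{L^6}\,\hbar^{-d-1}
\left(\frac e{\hbar J}\right)^{J/2}
\exp\left\{-\frac N{L^4\,e^{2\lambda T}}\right\},\qquad0\le t\le T .
\]
\end{theorem}

For fixed $T$, the choice $N\approx L^{-55}/\hbar$ recovers the error
$O(e^{-\gamma/\hbar})$ of \cite{HJ2}. Our principal result concerns times that
grow like $\ln(1/\hbar)$.

\begin{theorem}\label{T2}
Assume V$'$, and suppose the orbit is regular with Lyapunov exponent $\lambda$.
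Let $T'>0$, $\sigma$ and $\sigma'$ satisfy
\begin{equation}\label{range}
\sigma'<1,\qquad0<\sigma<\sigma'-2\lambda T',
\end{equation}
and let $N$ be the largest even integer not exceeding $\hbar^{-\sigma'}$. For any
initial condition (\ref{init}), the construction of Theorem \ref{T1}, applied to
a truncation of $\Psi(0)$, satisfies
\begin{equation}\label{main}
\|\Psi(t)-\psi_N(t)\|\ \le\ \exp\{-\hbar^{-\sigma}\},\qquad
0\le t\le T'\ln(1/\hbar),
\end{equation}
when $\hbar$ is small. In particular, every $T'<1/(2\lambda)$ and every
$\sigma\in(0,\,1-2\lambda T')$ can be reached.
\end{theorem}

\noindent{\bf Remark:}\quad For an equilibrium or a periodic orbit, the matrix
$F_0(t)$ in Lemma \ref{Lcontrol} grows polynomially, so $L$ may be taken
polynomial in $T$. If $\lambda>0$ and $J$ is fixed, Theorem \ref{T1} then gives an
error $O(\hbar^\infty)$ up to the time
$\frac1{2\lambda}\,[\,\ln(1/\hbar)-C\ln\ln(1/\hbar)\,]$, for some $C$.

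\medskip
Regularity can be dropped if one is willing to compute the coefficients from a
finite linear system that depends on $\hbar$.

\begin{theorem}\label{T3}
Assume V$'$ and G. Let $T'$, $\sigma$, $\sigma'$, $N$ and $\Psi(0)$ be as in
Theorem \ref{T2}. Let $v(t)\in\operatorname{Ran}P_N$ solve
$i\hbar\dot v=P_N\hat h_tv$ with $v(0)=P_N\,\cU_0^{-1}\Psi(0)$. Then
$\psi_N=\cU_tv$ satisfies (\ref{main}) when $\hbar$ is small.
\end{theorem}

\noindent{\bf Remark:}\quad The hypothesis $\|A(t)\|\le Ce^{\lambda t}$ of
\cite{HJ2} bounds the growth from time $0$ only, whereas G bounds it between any
two times. For regular orbits there is no loss, by Lemma \ref{Lcontrol}. We claim
no improvement for orbits that satisfy the first bound but not G.

\medskip
The solution stays localized for the same length of time.

\begin{theorem}\label{T4}
Assume V$'$ and G, and let $\Psi(0)$ be as in (\ref{init}). Let $b>0$, $T'>0$ and
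$0<\sigma<1-2\lambda T'$. For small $\hbar$ and $0\le t\le T'\ln(1/\hbar)$,
\[
\left(\int_{|x-a(t)|>b}|\Psi(x,t)|^2\,dx\right)^{1/2}\le\ \exp\{-\hbar^{-\sigma}\}.
\]
\end{theorem}

Our last result shows that no choice of the coefficients in (\ref{form}) can
improve the exponent in (\ref{range}).

\begin{theorem}\label{T5}
Assume V$'$, suppose the orbit is regular with exponent $\lambda>0$, and let
$\Psi(0)=\cU_0\phi_0$. Let $0<2\lambda T'<\sigma'<1$ and $T=T'\ln(1/\hbar)$. Let
$D_\hbar$ be the distance from $\Psi(T)$ to the span of the $\cU_T\phi_j$ with
$|j|\le\hbar^{-\sigma'}$. Then
\[
\lim_{\hbar\to0}\ \frac{\ln\ln(1/D_\hbar)}{\ln(1/\hbar)}\ =\ \sigma'-2\lambda T'.
\]
\end{theorem}

Consequently, for this initial condition and $T'\ge1/(2\lambda)$, the estimate
(\ref{main}) fails for every $\sigma>0$, every $\sigma'\in(0,1)$, and every
choice of coefficients. To see this, apply Theorem \ref{T5} with a smaller $T'$
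for which $0<\sigma'-2\lambda T'<\sigma$.

Sections \ref{Sphase} and \ref{Samp} construct the approximation. We prove Theorem
\ref{T1} in Section \ref{Strunc}, Theorem \ref{T2} in Section \ref{Sehr}, Theorems
\ref{T3} and \ref{T4} in Section \ref{Sgen}, and Theorem \ref{T5} in Section
\ref{Slow}.

\section{Complex Orbits and the Phase}\label{Sphase}

In this section and the next two, $(L,\lambda)$ controls the orbit on $[0,T]$.
Recall that $L\ge100d$ and $T\le L$. We set
\[
R=L^{-8},\qquad r_0=L^{-10},
\]
and write $W$ for $W_{a(t)}$. By (C1), the $j$-th derivative of $W$ has norm at
most $j!\,L^j(1-L|x|)^{-j-1}$ as a multilinear form, for complex $|x|<1/L$. So for
complex $|\xi|\le R$,
\begin{equation}\label{der}
\|W''\|\le3L^2,\qquad\|W'''\|\le7L^3,\qquad\|D_\xi\sn\|\le7L^{-5}.
\end{equation}
By (C2), variation of constants and Gronwall's inequality, a solution of
(\ref{ham}) satisfies
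\begin{equation}\label{gron}
|\xi(s)|\le Le^{7L^{-3}}e^{\lambda s}|\xi(0)|\le2Le^{\lambda s}|\xi(0)|
\end{equation}
for as long as it remains bounded by $R$.

On $\C^{2d}$ we use the coordinates $z=(x-ip)/\sqrt2$ and $w=(x+ip)/\sqrt2$. Then
$|\xi|^2=|z|^2+|w|^2$, and (\ref{ham}) reads $\dot z=i\partial_wh$,
$\dot w=-i\partial_zh$. The Hermitian form
\[
\omega(\xi)=|z|^2-|w|^2=2\im(\bar x\cdot p)
\]
is preserved by the linearized flow. Below, $\|\cdot\|_\infty$ and $\|\cdot\|_1$
are the $L^\infty$ and $L^1$ norms on $[0,t]$.

\begin{lemma}\label{Lbvp}
If $\dot\xi=\sM\xi+\sg$ on $[0,t]\subset[0,T]$, then
\begin{align}
\|\xi\|_\infty&\le L\,\big(|\xi(0)|+|\xi(t)|+\|\sg\|_1\big),\label{dich}\\
\|\xi\|_\infty&\le4L\,\big(|w(0)|+|z(t)|\big)+6L^2\|\sg\|_1.\label{green}
\end{align}
\end{lemma}

\begin{proof}
Variation of constants from both endpoints gives
\begin{align*}
\xi(s)={}&F(s)(I-\Pi)\xi(0)+\int_0^sF(s)(I-\Pi)F(s')^{-1}\sg(s')\,ds'\\
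&+F(s)\Pi F(t)^{-1}\xi(t)-\int_s^tF(s)\Pi F(s')^{-1}\sg(s')\,ds',
\end{align*}
so (C3) implies (\ref{dich}). Since $|\frac d{ds}\omega(\xi)|\le2|\xi|\,|\sg|$,
\begin{align*}
|\xi(0)|^2+|\xi(t)|^2&=2|w(0)|^2+2|z(t)|^2+\omega(\xi(0))-\omega(\xi(t))\\
&\le2|w(0)|^2+2|z(t)|^2+2\|\xi\|_\infty\|\sg\|_1 .
\end{align*}
We insert this in (\ref{dich}) and use
$2L(\|\xi\|_\infty\|\sg\|_1)^{1/2}\le\frac12\|\xi\|_\infty+2L^2\|\sg\|_1$. This
gives (\ref{green}).
\end{proof}

Let $\xi$ and $\tilde\xi$ solve (\ref{ham}) on $[0,t]$, and let both be bounded
by $R$. Their difference satisfies Lemma \ref{Lbvp} with
$\|\sg\|_1\le7L^{-4}\|\xi-\tilde\xi\|_\infty$. Hence
\begin{equation}\label{lip}
\|\xi-\tilde\xi\|_\infty\le5L\,\big(|w(0)-\tilde w(0)|+|z(t)-\tilde z(t)|\big).
\end{equation}

By (\ref{green}), the linear problem with $w(0)$, $z(t)$ and $\sg$ prescribed has
at most one solution. It therefore has exactly one, by finite dimensionality. Fix
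$|z|<r_0$, and map a path $\xi$ to the solution with $w(0)=0$, $z(t)=z$ and
$\sg=\sn(\cdot,\xi)$. This map has Lipschitz constant $42L^{-2}$ on the ball
$\|\xi\|_\infty\le R$, and it preserves that ball because
$4Lr_0+42L^{-2}R\le R$. So (\ref{ham}) has a unique solution bounded by $R$ with
\[
w(0)=0,\qquad z(t)=z .
\]
We denote it by $\xi(s;t,z)$. By (\ref{lip}), it is bounded by $5L|z|$ and is
$5L$-Lipschitz in $z$. The same estimate for the variational equation shows that
$z(0)\mapsto z(t)$ has invertible derivative. By the implicit function theorem,
$\xi(s;t,z)$ is smooth in all variables and holomorphic in $z$.

We define the phase by integrating along this solution:
\[
\Theta(t,z)=\int_0^t\big(w\cdot\dot z-i\,h_s(\xi)\big)\,ds,\qquad
\Xi(t,z)=\xi(t;t,z).
\]
By Hamilton's equations, the variation of the integral with $t$ fixed is
$[\,w\cdot\delta z\,]_0^t=w(t)\cdot\delta z$. Differentiating also along the
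solution, we obtain
\begin{equation}\label{hj}
\partial_z\Theta=w(t;t,z),\qquad i\,\partial_t\Theta=h_t(\Xi),\qquad
\Theta(0,z)=0,\qquad\|\partial_z^2\Theta\|\le5L .
\end{equation}

The size of $e^{\Theta/\hbar}$ relative to the Bargmann weight is governed by
\[
\cI(t,z)=|z|^2-2\re\Theta(t,z).
\]
In some directions its quadratic part is as small as $e^{-2\lambda t}|z|^2$. Taylor
expansion at $z=0$ therefore cannot show that $\cI$ is positive on the ball
$|z|<r_0$. The next lemma does so by showing that the error is cubic in the
imaginary part of the orbit alone.

\begin{lemma}\label{Lpos}
Let $|z|<r_0$, $Y(s)=\im\xi(s;t,z)\in\R^{2d}$, and $E=|Y(0)|^2+|Y(t)|^2$. Then
\[
\tfrac12E\le\cI(t,z)\le\tfrac32E\qquad\mbox{and}\qquad
\cI(t,z)\ge L^{-3}e^{-2\lambda t}|z|^2 .
\]
\end{lemma}

\begin{proof}
Hamilton's equations give
$w\cdot\dot z=\frac12\frac d{ds}(z\cdot w)+\frac i2\,\xi\cdot\nabla h$. Hence
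\[
\cI=|z|^2-\re\big(z\cdot w(t)\big)+\int_0^t\im\big(x\cdot\nabla W-2W\big)\,ds .
\]
At any point of $\C^{2d}$ we have $|\bar z-w|^2=2|\im\xi|^2$, and so
$|z|^2-\re(z\cdot w)=|\im\xi|^2+\frac12\omega(\xi)$. Since $w(0)=0$, we have
$\omega(\xi(0))=|\xi(0)|^2=2|Y(0)|^2$. Also
$\frac d{ds}\omega(\xi)=-2\im(\bar x\cdot\nabla W)$. With $y=\im x$, these
identities give
\begin{equation}\label{exact}
\cI=E+2\int_0^t\im\big(iy\cdot\nabla W(x)-W(x)\big)\,ds .
\end{equation}
The integrand equals $\gamma'(1)-\gamma(1)$, where
$\gamma(\theta)=\im W(\re x+i\theta y)$. Because $W$ is real on $\R^d$, $\gamma$
is odd. By (\ref{der}), $|\gamma''(\theta)|\le7L^3|y|^3\theta$ on $[0,1]$. Thus
\[
|\gamma'(1)-\gamma(1)|=\Big|\int_0^1\theta\,\gamma''(\theta)\,d\theta\Big|
\le\tfrac73L^3|y|^3 .
\]

Next, $\dot Y=\sM Y+\im\sn(s,\xi)$. Since $\sn$ is real at real points,
$|\im\sn(s,\xi)|\le|\sn(s,\xi)-\sn(s,\re\xi)|\le7L^{-5}|Y|$. So (\ref{dich}) gives
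$\|Y\|_\infty\le2L(|Y(0)|+|Y(t)|)$, and $\|Y\|_\infty^2\le8L^2E$. We also have
$\|Y\|_\infty\le R$. Therefore
\[
|\cI-E|\le5L^3\,T\,R\cdot8L^2E\le40L^{-2}E\le\tfrac12E .
\]
Finally, $\cI\ge\frac12|Y(0)|^2=\frac14|\xi(0)|^2$, while (\ref{gron}) gives
$|z|\le2Le^{\lambda t}|\xi(0)|$.
\end{proof}

\section{The Expansion and Its Coefficients}\label{Samp}

We look for a solution of $i\hbar\partial_tf=\hat h_tf$ of the form
$e^{\Theta/\hbar+\Theta_1}\sum_k\hbar^ku_k$. The amplitudes are transported along
the curves $s\mapsto z(s;t,z)$. For $0<\rho\le r_0$, let
\[
\Omega_t(\rho)=\Big\{|z|<r_0\ :\ \max_{0\le s\le t}|z(s;t,z)|<\rho\Big\},
\]
and let $\|\cdot\|_{t,\rho}$ be the supremum norm on this set. If
$z\in\Omega_t(\rho)$ and $s\le t$, uniqueness shows that $\xi(\cdot\,;t,z)$ also
solves the boundary value problem with final data $(s,z(s;t,z))$. This has two
consequences. First, differentiation along our curves is the operator
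\[
\cL=\partial_t+i\,\partial_wh_t(\Xi)\cdot\partial_z .
\]
Second, $z(s;t,z)\in\Omega_s(\rho)$, so transport does not increase our norms:
\begin{equation}\label{transp}
(\mathcal T_{t,s}u)(z):=u(z(s;t,z)),\qquad
\|\mathcal T_{t,s}u\|_{t,\rho}\le\|u\|_{s,\rho}.
\end{equation}
By (\ref{lip}), $\Omega_t(\rho)$ contains the ball $|z|<\rho/(5L)$, and
$\Omega_t(\rho+\vartheta)$ contains the ball of radius $\vartheta/(5L)$ about each
point of $\Omega_t(\rho)$. For holomorphic $u$, Cauchy's estimate therefore gives
\begin{equation}\label{cauchy}
\|\partial_{z_j}u\|_{t,\rho}\le(5L/\vartheta)\,\|u\|_{t,\rho+\vartheta},\qquad
\rho+\vartheta\le r_0 .
\end{equation}

Let $\sD=(\partial_z,-i\partial_z)/\sqrt2$. By (\ref{hj}),
$e^{-\Theta/\hbar}\,\hat\xi\,e^{\Theta/\hbar}=\Xi+\hbar\sD$. No monomial of $h_t$
contains both $x$ and $p$, so there is no ordering ambiguity. The coefficient of
$\hbar$ in $\sum_mh_m(\Xi+\hbar\sD)^m$ is $\partial_wh_t(\Xi)\cdot\partial_z+\beta$,
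where
\[
\beta=\tfrac14\operatorname{tr}\big[\,W''\,(I+\partial_z^2\Theta)+I-\partial_z^2\Theta\,\big]
\]
and $W''$ is evaluated at the position part of $\Xi$. By (\ref{der}) and
(\ref{hj}), $|\beta|\le L^4$. On $\Omega_t(r_0)$ we define
\begin{equation}\label{theta1}
\Theta_1(t,z)=-i\int_0^t\beta(s,z(s;t,z))\,ds,\qquad\mbox{so that}\qquad
i\cL\Theta_1=\beta,\quad|\Theta_1|\le L^5 .
\end{equation}

Conjugation by $e^{\Theta_1}$ replaces $\sD$ with $\tilde\sD=\sD+(\sD\Theta_1)$.
Let $Q_r(t)$ be the coefficient of $\hbar^r$ in
$\sum_mh_m(\Xi+\hbar\tilde\sD)^m$, and let $Q_r^{(n)}(t)$ be the same coefficient
when the sum is restricted to $|m|\le n$. By (\ref{hj}) and (\ref{theta1}),
\begin{equation}\label{Q01}
Q_0=i\,\partial_t\Theta,\qquad
i\,\big(\partial_t+(\partial_t\Theta_1)\big)-Q_1=i\cL .
\end{equation}

\begin{lemma}\label{LQ}
Let $r\ge0$ and $\rho+r\vartheta\le r_0/2$. Each of the operators $Q_r$,
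$Q_r^{(n)}$ and $e^n(Q_r-Q_r^{(n)})$ has norm at most $(L^{15}/\vartheta)^r$ on
holomorphic functions, from $\|\cdot\|_{t,\rho+r\vartheta}$ to
$\|\cdot\|_{t,\rho}$.
\end{lemma}

\begin{proof}
By (\ref{cauchy}), $|\partial_{z_j}\Theta_1|\le10L^6/r_0$ on $\Omega_t(r_0/2)$. So
within this domain, each component of $\tilde\sD$ has norm at most
$L^7/\vartheta$ if we reduce $\rho$ by $\vartheta$. Multiplication by a component
of $\Xi$ has norm at most $R$, with no reduction. For $|m|=q$, the coefficient of
$\hbar^r$ in $(\Xi+\hbar\tilde\sD)^m$ is a sum of at most $2^q$ products. Each has
$r$ factors of the first kind and $q-r$ of the second. By (C1), the terms of
degree $q$ contribute at most $(2LR)^q\,(L^7/(R\vartheta))^r$. It remains to note
that $\sum_{q>n}(2LR)^q\le e^{-n}$ for all $n\ge0$.
\end{proof}

Let $u^{\rm in}(z)=\sum_{|j|\le J}c_jz^j/\sqrt{\hbar^{|j|}j!}$ be the initial
condition of Theorem \ref{T1}. By (\ref{point}) and $\hbar J\le1$,
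\begin{equation}\label{ustar}
u_*:=\sup_{|z|\le1}|u^{\rm in}(z)|
\le\Big((\hbar J)^{-J}\sum_{k\le J}\frac{J^k}{k!}\Big)^{1/2}
\le\Big(\frac e{\hbar J}\Big)^{J/2}.
\end{equation}
We set $u_0(t)=\mathcal T_{t,0}u^{\rm in}$, and for $k\ge1$ we solve
\begin{equation}\label{uk}
i\cL u_k=\sum_{r=2}^{k+1}Q_r\,u_{k+1-r},\qquad u_k(0)=0 .
\end{equation}

\begin{lemma}\label{Luk}
For $k\ge0$ and $0\le t\le T$, we have
$\|u_k(t)\|_{t,3r_0/8}\le u_*\,(L^{54}k)^k$, where $0^0=1$.
\end{lemma}

\begin{proof}
The case $k=0$ is (\ref{transp}). For $k\ge1$, iteration of (\ref{uk}) writes
$u_k(t)$ as a sum of terms
\[
(-i)^\nu\int_{t>s_1>\dots>s_\nu>0}\mathcal T_{t,s_1}Q_{r_1}(s_1)\,
\mathcal T_{s_1,s_2}\cdots Q_{r_\nu}(s_\nu)\,\mathcal T_{s_\nu,0}\,u^{\rm in}\,ds,
\]
where $1\le\nu\le k$, $r_i\ge2$ and $\sum(r_i-1)=k$. For each $\nu$ there are
$\binom{k-1}{\nu-1}$ such terms, and $\sum r_i=k+\nu\le2k$. We apply
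(\ref{transp}) and Lemma \ref{LQ} with $\vartheta=r_0/(16k)$. The total reduction
of $\rho$ is at most $r_0/8$, and $L^{15}/\vartheta\le kL^{26}$. Using
$k^\nu/\nu!\le e^k$, we obtain
\[
\|u_k(t)\|_{t,3r_0/8}\le u_*\sum_{\nu=1}^k\binom{k-1}{\nu-1}
\frac{L^\nu}{\nu!}\,(kL^{26})^{k+\nu}\le u_*\,(2e\,L^{53}k)^k .\qedhere
\]
\end{proof}

With $N=2n$, our approximation is $\psi_N(t)=\cU_tP_Nf(t)$, where
\begin{equation}\label{coef}
f=e^{\Theta/\hbar+\Theta_1}u,\qquad u=\sum_{k<n}\hbar^ku_k,\qquad
c_j(t,\hbar)=\sqrt{\hbar^{|j|}/j!}\ \,\partial_z^jf(t,0).
\end{equation}
Note that $\psi_N(0)=\Psi(0)$.

\medskip\noindent{\bf Remark:}\quad Only finitely many Taylor coefficients at
$z=0$ are needed. They solve a Riccati equation for $\partial_z^2\Theta(t,0)$,
followed by a sequence of linear ordinary differential equations. These involve
only the derivatives of $V$ along the real orbit. The $u_k$ are linear in
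$u^{\rm in}$, and they are independent of $\hbar$ when $u^{\rm in}=z^j$. So, as in
\cite{HJ2}, computations made for one value of $\hbar$ can be reused for others.

\section{Truncation Estimates}\label{Strunc}

In this section $N=2n\ge4$ and $\hbar N\le L^{-55}$, so
$\hbar nL^{54}\le1/200$. Let $h^{(n)}$ be the Taylor polynomial of $h_t$ of degree
$n$. We first estimate the effect of truncating the Hamiltonian.

\begin{lemma}\label{Lham}
If (C1) holds, then $\|\hat h^{(n)}P_{3n}\|\le1$ and
$\|(\hat h_t-\hat h^{(n)})P_N\|\le e^{d-n}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lherm}(b), the first norm is at most
$\sum_{q\ge2}(L\sqrt{8\hbar n})^q\le1$.

The operator $\hat h_t-\hat h^{(n)}$ is multiplication by the Taylor remainder
$W-W^{(n)}$. For real $x$,
\[
|W(x)-W^{(n)}(x)|\le2L\,(2L|x|)^{n+1}e^{L|x|^2}.
\]
This follows by summing the tail of the series when $L|x|\le\frac12$, and by
bounding $W$ and $W^{(n)}$ separately with (C1) otherwise. We now use
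$|x|^{2(n+1)}\le(12\hbar(n+1))^{n+1}e^{|x|^2/12\hbar}$, the inequality
$2L\le1/(12\hbar)$, and Lemma \ref{Lherm}(c). They give
\[
\|(W-W^{(n)})P_N\|^2\le4L^2\,\big(48L^2\hbar(n+1)\big)^{n+1}\,4^n\,(6\pi)^{d/2}
\le e^{2d-2n}.\qedhere
\]
\end{proof}

Next we estimate the effect of truncating the expansion. The ball
$|z|\le L^{-12}$ lies in $\Omega_t(r_0/4)$ for all $t\le T$.

\begin{lemma}\label{Lres}
For $|z|\le L^{-12}$ and $0\le t\le T$, we have $|u-u_0|\le u_*/100$, and
\begin{align}
|f|\,e^{-|z|^2/2\hbar}&\le2u_*\,e^{L^5}
\exp\Big\{-\frac{|z|^2}{2\hbar L^3e^{2\lambda t}}\Big\},\label{fbound}\\
|(i\hbar\partial_t-\hat h^{(n)})f|\,e^{-|z|^2/2\hbar}&\le2u_*\,e^{L^5}e^{-n}.
\label{rbound}
\end{align}
\end{lemma}

\begin{proof}
For $k<n$, Lemma \ref{Luk} gives $\hbar^k|u_k|\le u_*200^{-k}$. This proves the
first claim, and (\ref{fbound}) follows from Lemma \ref{Lpos} and (\ref{theta1}).

By (\ref{Q01}) and (\ref{uk}),
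$(i\hbar\partial_t-\hat h^{(n)})f=e^{\Theta/\hbar+\Theta_1}\mathcal R$, where
\[
\mathcal R=\sum_{k+r\le n}\hbar^{k+r}\,(Q_r-Q_r^{(n)})\,u_k\ -
\sum_{k+r>n}\hbar^{k+r}\,Q_r^{(n)}u_k ,
\]
and both sums are restricted to $0\le k<n$ and $0\le r\le n$. For $r\ge1$ we use
Lemma \ref{LQ} with $\rho=r_0/4$ and $\vartheta=r_0/(8r)$, so that
$L^{15}/\vartheta\le nL^{54}$. For $r=0$ the value of $\vartheta$ plays no role.
With Lemma \ref{Luk}, each term of the first sum is at most
$u_*e^{-n}200^{-k-r}$, and each term of the second is at most $u_*200^{-k-r}$.
Hence $|\mathcal R|\le2u_*e^{-n}$. Since $\cI\ge0$, this proves (\ref{rbound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\psi_N(t)$ is a polynomial times a Gaussian. It lies in the domain
of $H$ by Lemma \ref{Lham}. By (\ref{frame}) and Duhamel's formula, the error is
at most $\hbar^{-1}\int_0^T\|(i\hbar\partial_t-\hat h_t)P_Nf\|\,dt$. We write
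\begin{equation}\label{three}
(i\hbar\partial_t-\hat h_t)P_Nf=P_N(i\hbar\partial_t-\hat h^{(n)})f
+[P_N,\hat h^{(n)}]f-(\hat h_t-\hat h^{(n)})P_Nf .
\end{equation}
Let $Z=4u_*e^{L^5}\hbar^{-(d+1)/2}$. For $k\le3n$ we have $\hbar k\le L^{-24}$ and
$k+1\le1/\hbar$. So we may apply Lemma \ref{Lherm}(a) to (\ref{fbound}) and
(\ref{rbound}) in each such degree, and sum the squares. We find
\begin{gather*}
\|P_Nf\|\le Z,\qquad\|P_N(i\hbar\partial_t-\hat h^{(n)})f\|\le Ze^{-n},\\
\|(P_{3n}-P_n)f\|\le Z\exp\{-n/(2L^3e^{2\lambda T})\}.
\end{gather*}
Since $\hat h^{(n)}$ changes degrees by at most $n$, the commutator in
(\ref{three}) annihilates both $P_nf$ and $f-P_{3n}f$. By Lemma \ref{Lham}, the
commutator term has norm at most $2\|(P_{3n}-P_n)f\|$, and the last term has norm
at most $Ze^{d-n}$. The error is therefore at most
\[
\hbar^{-1}L\,(3+e^d)\,Z\,\exp\{-N/(4L^3e^{2\lambda T})\}.
\]
The theorem follows from (\ref{ustar}) and $4L(3+e^d)e^{L^5}\le e^{L^6}$.
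\end{proof}

\section{The Ehrenfest Time Scale}\label{Sehr}

From now on, $T=T'\ln(1/\hbar)$ and $L=\hbar^{-\eps}$. In each proof we first
choose $\eps>0$ small, depending only on the exponents involved, and then take
$\hbar$ small.

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lcontrol}, $(L,\lambda)$ controls the orbit on $[0,T]$. Choose
$\sigma_1$ and $\eps$ so that
\[
\max\{\sigma,6\eps\}<\sigma_1<\sigma'-2\lambda T'-4\eps,\qquad55\eps<1-\sigma'.
\]
Then $\hbar N\le L^{-55}$. We truncate (\ref{init}) at
$J=\lceil\hbar^{-\sigma_1}\rceil\le N$. By unitarity, this changes $\Psi(t)$ by at
most $C^{1/2}e^{-\kappa J/2}$. The logarithm of the bound in Theorem \ref{T1} is
at most
\[
\hbar^{-6\eps}+C'\hbar^{-\sigma_1}\ln(1/\hbar)
-\tfrac12\,\hbar^{-(\sigma'-2\lambda T'-4\eps)},
\]
and the last term dominates. For small $\hbar$, the two errors add up to less
than $\exp\{-\hbar^{-\sigma}\}$.
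\end{proof}

\section{More General Orbits and Localization}\label{Sgen}

Without (C3), the phase $\Theta$ need not exist on a large enough ball. Instead
we apply Theorem \ref{T1} on short time intervals, decompose into coherent states
after each one, and use G to control the resulting broken orbits.

\begin{lemma}\label{Ltail}
Under the hypotheses of Theorem \ref{T3}, $g(t)=\cU_t^{-1}\Psi(t)$ satisfies
$\|(1-P_N)g(t)\|\le\exp\{-\hbar^{-\sigma}\}$ for $0\le t\le T$ and small $\hbar$.
\end{lemma}

\begin{proof}
For $\zeta\in\R^{2d}$, let $\varphi_\zeta=\phi_0(I,I,\hbar,\zeta,\cdot)$. The map
$\cW\psi(\zeta)=(2\pi\hbar)^{-d/2}\langle\varphi_\zeta,\psi\rangle$ is an isometry
into $L^2(\R^{2d})$. Let $m_\varrho(g)$ be the norm of $\cW\cU_tg$ outside the
ball of radius $\varrho$ about $(a(t),\eta(t))$. This equals the Bargmann norm of
$g$ over the region $|z|^2>\varrho^2/2$. So
\[
m_\varrho(g)^2=\sum_k\|g_{[k]}\|^2\ \mathbb P\big(X_{k+d}>\varrho^2/2\hbar\big),
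\]
where $X_l$ has density $y^{l-1}e^{-y}/(l-1)!$ on $y>0$. Markov's inequality gives
$\mathbb P(X_l>y)\le2^le^{-y/2}$ and $\mathbb P(X_l\le y)\le2^{-l}e^y$. It follows
that
\begin{align}
m_\varrho(g)&\le\|(1-P_M)g\|+2^{d/2}e^{-\varrho^2/16\hbar}\|g\|&&
\mbox{if }M\le\varrho^2/8\hbar,\label{m1}\\
\|(1-P_N)g\|^2&\le2\,m_{\sqrt{\hbar N}}(g)^2&&\mbox{if }N\ge4.\label{m2}
\end{align}

Choose $\sigma<\sigma_2<\sigma_1<\sigma'-2\lambda T'$. Set
$\varrho=\hbar^{(1-\sigma_1)/2}$, and let $M$ be the largest even integer not
exceeding $\varrho^2/8\hbar$. Fix $t\le T$, and divide $[0,t]$ into
$l=\lceil L^4\rceil$ steps of length $s\le L^{-3}$. Let $\cO_0$ be the closed ball
of radius $\varrho$ about $(a(0),\eta(0))$. Let $\cO_{k+1}$ be the closed
$\varrho$-neighborhood of $\Phi_s(\cO_k)$.

The points of $\cO_k$ are reached by classical orbits with at most $l+1$ jumps,
each of size at most $\varrho$. Let $\xi$ be the deviation of such a broken orbit
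from $(a,\eta)$. Conditions (C1) and (C2) hold by Lemma \ref{Lcontrol}, so the
argument for (\ref{gron}) applies with the jumps as source terms. As long as
$|\xi|\le R$, it gives
\[
|\xi|\le2L\,(l+1)\,\varrho\,e^{\lambda T}\le L^6\varrho\,e^{\lambda T}
\le\sqrt{\hbar N}.
\]
The last inequality holds when $12\eps<\sigma'-2\lambda T'-\sigma_1$. For small
$\eps$ we have $\varrho+\sqrt{\hbar N}<R$. So $|\xi|$ never reaches $R$, and the
bound holds on all of $[0,t]$.

Now let $\zeta\in\cO_k$ with $k<l$. For time $s$, its orbit stays within distance
$1$ of the reference orbit, so (C1) holds along it by Lemma \ref{Lcontrol}. The
matrix of its linearized equation has norm at most $3L^2$, and $s\le L^{-3}$. This
short orbit is therefore controlled by $(L,0)$, with $\Pi=0$. We apply Theorem
\ref{T1} to it, with $J=1$ and with $M$ in place of $N$, and then use (\ref{m1}).
For small $\eps$ we obtain, uniformly in $\zeta$ and $k$,
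\[
\big\|\mathbf 1_{\cO_{k+1}^c}\,\cW e^{-isH/\hbar}\varphi_\zeta\big\|
\le\exp\{-\hbar^{-\sigma_2}\}.
\]
The set $\cO_k$ has volume less than $1$. So the Hilbert--Schmidt norm of
$\mathbf 1_{\cO_{k+1}^c}\cW e^{-isH/\hbar}\cW^*\mathbf 1_{\cO_k}$ is at most
$\hbar^{-d/2}\exp\{-\hbar^{-\sigma_2}\}$.

Let $\mathcal E_k=\|\mathbf 1_{\cO_k^c}\cW\Psi(ks)\|$. Writing
$\Psi(ks)=\cW^*(\mathbf 1_{\cO_k}+\mathbf 1_{\cO_k^c})\cW\Psi(ks)$, we find
\[
\mathcal E_{k+1}\le\mathcal E_k+\hbar^{-d/2}\exp\{-\hbar^{-\sigma_2}\}.
\]
By (\ref{init}) and (\ref{m1}), $\mathcal E_0\le\exp\{-\hbar^{-\sigma_2}\}$. Since
$\cO_l$ lies in the ball of radius $\sqrt{\hbar N}$ about $(a(t),\eta(t))$,
\[
m_{\sqrt{\hbar N}}(g(t))\le\mathcal E_l
\le(l+1)\,\hbar^{-d/2}\exp\{-\hbar^{-\sigma_2}\}.
\]
The lemma now follows from (\ref{m2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{Lham} gives $\|\hat h_tP_N\|\le1+e^d$. Differentiating
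$\langle\cU_t\phi_j,\Psi(t)\rangle$ with the help of (\ref{frame}), we get
\[
i\hbar\,\partial_tP_Ng=P_N\hat h_tP_N\,g+(\hat h_tP_N)^*(1-P_N)\,g .
\]
The matrix $P_N\hat h_tP_N$ is self-adjoint, so Duhamel's formula gives
\[
\|g(t)-v(t)\|\le\big(1+(1+e^d)\,T/\hbar\big)\sup_{s\le T}\|(1-P_N)g(s)\| .
\]
We conclude by applying Lemma \ref{Ltail} with a slightly larger $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $\sigma'<1$ with $\sigma<\sigma'-2\lambda T'$. By Lemma \ref{Lherm}(c),
\[
\|\mathbf 1_{|x|>b}\,P_N\|^2\le2^N(6\pi)^{d/2}e^{-b^2/6\hbar}.
\]
Since $\hbar N\to0$, this is $O(e^{-b^2/7\hbar})$. Lemma \ref{Ltail}, with a
slightly larger $\sigma$, bounds the remaining part $(1-P_N)g(t)$.
\end{proof}

\section{Lower Bounds}\label{Slow}

Our expansion is accurate enough to resolve the tail of the wave packet. We
evaluate it at a point in the most unstable direction, just outside the region
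occupied by the first $\hbar^{-\sigma'}$ degrees.

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\theta=\sigma'-2\lambda T'$, $M=\lfloor\hbar^{-\sigma'}\rfloor$ and
$g=\cU_T^{-1}\Psi(T)$. Then $D_\hbar=\|(1-P_M)g\|$. By Theorem \ref{T2}, the lower
limit of the quotient in the statement is at least $\theta$. It remains to bound
$D_\hbar$ from below.

By (\ref{gron}), solutions of (\ref{ham}) with complex
$|\xi(0)|\le r_1:=L^{-10}e^{-\lambda T}$ remain bounded by $R$ on $[0,T]$. The map
$\xi(0)\mapsto\xi(T)$ is holomorphic on this ball, with derivative $F(T)$ at $0$.
Cauchy's estimates give
\[
|\xi(T)-F(T)\xi(0)|\le2R\,|\xi(0)|^2/r_1^2=2L^{12}e^{2\lambda T}|\xi(0)|^2,
\qquad|\xi(0)|\le r_1/2 .
\]
Take a real solution with
$|F(T)\xi(0)|=\|F(T)\|\,|\xi(0)|=4\sqrt{\hbar M}$. By Lemma \ref{Lcontrol},
\[
|\xi(0)|\le4Le^{-\lambda T}\sqrt{\hbar M}.
\]
For small $\eps$ this is less than $r_1/2$, and the remainder above is at most
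$32L^{14}\hbar M\le\sqrt{\hbar M}$. Let $z$ be the $z$-coordinate of $\xi(T)$.
Since $\xi(T)$ is real, $|z|^2=|\xi(T)|^2/2$, and so
\[
4M\le|z|^2/\hbar\le13M .
\]
We compare this real solution with $\xi(\cdot\,;T,z)$ by (\ref{lip}), and obtain
$\|\im\xi(\cdot\,;T,z)\|_\infty\le5L|\xi(0)|$. Lemma \ref{Lpos} then gives
\[
\cI(T,z)\le75L^2|\xi(0)|^2\le L^5\,\hbar^{1-\theta}.
\]

Choose $\sigma''\in(\sigma',1)$, and let $N$ be the largest even integer not
exceeding $\hbar^{-\sigma''}$. Let $f=f(T,\cdot)$ be given by (\ref{coef}) with
$u^{\rm in}=1$. Then $u_0=1$, so $|u|\ge\frac12$ by Lemma \ref{Lres}. With
(\ref{theta1}), this yields
\begin{equation}\label{low}
|f(z)|\,e^{-|z|^2/2\hbar}\ \ge\ \mu:=\exp\{-2\hbar^{-\theta-5\eps}\}.
\end{equation}
We now split
\[
f=(f-P_Nf)+(P_Nf-g)+P_Mg+(1-P_M)g,
\]
and estimate each term at $z$, multiplied by $e^{-|z|^2/2\hbar}$.

By (\ref{fbound}), $|f(\alpha z)|\le2e^{L^5+26M}$ for complex $|\alpha|\le2$.
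Cauchy's estimates in $\alpha$ bound the first term by $2^{1-N}e^{L^5+26M}$. By
Theorem \ref{T1} with $J=1$ and (\ref{point}), the second term is at most
$\exp\{-\hbar^{-\theta'}\}$, where we fix
$\theta'\in(\theta,\sigma''-2\lambda T')$. By (\ref{point}), the square of the
third term is at most $2^Me^{-|z|^2/2\hbar}\le e^{-M}$. Since $\theta<\theta'$ and
$\theta<\sigma'<\sigma''$, these three terms are $o(\mu)$ when $\eps$ is small.
The fourth term is at most $D_\hbar$, by (\ref{point}).

Thus (\ref{low}) forces $D_\hbar\ge\mu/2$. The upper limit of the quotient is
therefore at most $\theta+5\eps$, and $\eps$ is arbitrarily small.
\end{proof}

\end{document}
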